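\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}

\title[Sharp stability estimates for gas transport]{Sharp stability estimates and the optimal rate in the high friction limit for gas transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ddtau{\frac{d}{d\tau}}
\def\dt{\partial_t}
\def\dtau{\partial_{\tau}}
\def\dx{\partial_x}
\def\HH{\mathcal{H}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\begin{abstract}
We study barotropic gas flow in a pipe with quadratic wall friction. Egger and Giesselmann bounded the distance to the parabolic high friction limit, measured by relative energy and dissipation, by $O(\eps^2)$. They assumed that the limit is Lipschitz continuous and noted that formal asymptotics predict $O(\eps^4)$. We prove the bound $O(\eps^3)$ for well-prepared data, with no assumption on the regularity of the limit or on the direction of the flow, and we show that the exponent $3$ is optimal in our class of data. Both the Lipschitz assumption and the formal rate can fail for fixed smooth data. The main step is an $L^{3/2}$ estimate for the acceleration in the degenerate limit problem. We also determine the optimal exponents for the stability with respect to model parameters and boundary values, in a pipe and on networks.
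\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

In the regime of long times, low Mach number and large friction, the density $\rho$ and the rescaled velocity $w$ of a gas in a pipe obey
\begin{align}
a \dtau \rho + \dx m &= 0, \label{eq:sys1}\\
\eps^2 \dtau w + \dx h + \gamma |w| w &= 0 \label{eq:sys2}
\end{align}
on $Q=(0,T)\times(0,\ell)$, with mass flow rate and total specific enthalpy
\begin{align} \label{eq:sys3}
m = a \rho w \qquad\text{and}\qquad h = \frac{\eps^2 w^2}{2} + P'(\rho) + g z.
\end{align}
The cross section $a$, the friction coefficient $\gamma$ and the gravitational potential $gz$ are functions of $x$, and $P$ is the pressure potential; see \cite{BGH,EG} for the derivation. We write $h_\partial$ for the pair of values of $h$ at $x=0$ and $x=\ell$. For $\eps=0$, the system reduces to a degenerate parabolic equation, which is a standard model in pipeline simulation.

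We measure the distance between two solutions $(\rho,w)$ and $(\hat\rho,\hat w)$, with parameters $\eps,\gamma$ and $\hat\eps,\hat\gamma$, by
\begin{align*}
N(\tau) &= \|\rho(\tau)-\hat\rho(\tau)\|_{L^2}^2 + \eps^2 \|w(\tau)-\hat w(\tau)\|_{L^2}^2, \\
\Err(T) &= \sup_{0\le\tau\le T} N(\tau) + \int_0^T \|w-\hat w\|_{L^3}^3 \, d\tau .
\end{align*}
The main theorem of Egger and Giesselmann \cite{EG} states that bounded subsonic classical solutions satisfy
\begin{align} \label{eq:EG}
\Err(T) \le C \Big( N(0) + |\gamma-\hat\gamma|^{3/2} + |\eps^2-\hat\eps^2| + \|h_\partial-\hat h_\partial\|_{L^1(0,T)} \Big),
\end{align}
provided that $(\hat\rho,\hat w)$ is Lipschitz continuous. For $\hat\eps=0$ this gives the rate $O(\eps^2)$, whereas a formal expansion suggests $O(\eps^4)$. It is thus natural to ask for the correct rate, and whether the solution of the limit problem has the required regularity.

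\subsection*{Scope and summary of main results.}

We prove the following.
\begin{itemize}
\item \emph{Stability} (Theorem~\ref{thm:stab}). The parameter terms in \eqref{eq:EG} can be replaced by
\[ \|\gamma-\hat\gamma\|_{L^2}^2 + |\eps^2-\hat\eps^2|^{3/2}, \]
and the exponent for the boundary values rises to $3/2$ if these are close in $W^{1,1}$. For $\hat\eps=0$, it suffices that $\dtau\hat\rho \in L^1(0,T;L^\infty)$ and $\dtau\hat w\in L^{3/2}(Q)$.
\item \emph{Regularity} (Theorem~\ref{thm:reg}). The solution of the parabolic problem has this regularity whenever its initial velocity and its boundary values lie in $W^{2,1}$. Stagnation and reversal of the flow are allowed.
\item \emph{Parabolic limit} (Theorem~\ref{thm:limit}). Consequently, for $\hat\eps=0$, $\hat\gamma=\gamma$ and $\hat h_\partial=h_\partial$,
\begin{align} \label{eq:main}
\Err(T) \le C \big( N(0) + \eps^3 \big),
\end{align}
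without any regularity hypothesis on the limit.
\item \emph{Optimality} (Theorems~\ref{thm:sharp} and \ref{thm:fixed}, Remark~\ref{rem:exp}). None of these exponents can be increased. In particular, $\eps^3$ is the best uniform bound in \eqref{eq:main}, even among uniformly Lipschitz solutions. Moreover, there are smooth data, independent of $\eps$, for which $N(0)=0$, $\hat w$ is not Lipschitz, and the error is at least $c_0\eps^{11/3}$.
\end{itemize}
As in \cite{EG}, the upper bounds concern a given subsonic solution of the hyperbolic problem; we do not prove its existence. The stability estimate holds on arbitrary networks, while the regularity theorem is proved for a single pipe.

\subsection*{Main tools.}

For the stability estimate we follow the relative energy argument of \cite{EG}. We add to the relative energy a term that is linear in $\rho-\hat\rho$ and makes the relative energy flux vanish at the ends of the pipe and balance at junctions.

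The regularity theorem is the main part of the paper. Up to coefficients and lower order terms, the flux of the limit problem solves $2|m|\,\dtau m=\dx^2 m$. The usual energy estimate controls $|m|\,|\dtau m|^2$ and degenerates at the zeros of $m$. We combine it, in a scale invariant form, with a weighted estimate for $\dx\dtau m$ and with an interpolation inequality that uses the equation. None of the three inequalities closes on its own, but together they bound $\dtau m$ in $L^{3/2}$. This is exactly the space dual to the one controlled by the friction.

\subsection*{Review of related work.}

The relative energy method is due to Dafermos \cite{Daf} and DiPerna \cite{DiP}. Lattanzio and Tzavaras \cite{LT} used it to obtain the rate $O(\eps^4)$ for linear friction. The closest earlier work is \cite{EG}, which we quote in its arXiv version. The power $|\eps^2-\hat\eps^2|^{3/2}$ already occurs there in the bound for the interior residual, and is then lost at the boundary. The same technique yields error estimates for a discretization, uniformly in $\eps$, under stronger smoothness assumptions \cite{EGKP}. Asymptotic problems on networks are also the subject of the thesis \cite{Phi}, whose full text we have not consulted.

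Weak solutions of the parabolic problem are constructed in \cite{BSY,Rav,SK}. Its prototype is the evolutionary $p$-Laplace equation with $p=3/2$. For equations of that type, the time derivative of the solution is studied in \cite{FS,Lin}; here we need the time derivative of the flux. One of our functionals is constructed in the manner of Zelenyak's Lyapunov functionals for parabolic equations in one dimension \cite{Zel}.

\subsection*{Outline of the manuscript.}

Section~\ref{sec:2} contains the stability estimate. In Section~\ref{sec:3} we prove the regularity theorem and deduce \eqref{eq:main}. The lower bounds are given in Section~\ref{sec:4}, and networks are treated in Section~\ref{sec:5}.

\section{A sharpened stability estimate} \label{sec:2}

\subsection{Notation and basic assumptions}

Integrals without limits are taken over $(0,\ell)$ with respect to $x$. The symbols $C$ and $c_0$ denote positive constants that may change from line to line.

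\begin{notation}
A strong solution is a pair $\rho,w\in L^\infty(Q)$ with $\operatorname{ess\,inf}\rho>0$ and $\dtau\rho,\dtau w\in L^1(Q)$ that satisfies \eqref{eq:sys1}--\eqref{eq:sys3} in the sense of distributions.
\end{notation}

For such solutions, $\rho,w\in C([0,T];L^2)$ and $m,h\in L^1(0,T;W^{1,1})$, so that initial and boundary values are defined. The classical solutions of \cite{EG} are strong solutions. We use the following assumptions.
\begin{itemize}
\item[(A1)] $P$ is smooth on $(0,\infty)$ with $P''>0$. The functions $a,\gamma,\hat\gamma$ lie between fixed positive constants, $gz$ is bounded, and $0\le\eps,\hat\eps\le\bar\eps$.
\item[(A2)] $(\rho,w)$ and $(\hat\rho,\hat w)$ are strong solutions for the parameters $\eps,\gamma$ and $\hat\eps,\hat\gamma$, and
\[
0<\underline\rho\le\rho,\hat\rho\le\bar\rho, \qquad |\hat w|\le\bar w, \qquad 4\eps^2\max\{w^2,\bar w^2\}\le\min_{\underline\rho\le r\le\bar\rho} rP''(r).
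\]
\end{itemize}
Only the physical velocity $\eps w$ has to be bounded uniformly in $\eps$. In this section, constants depend only on $\ell$, $P$ and the bounds in (A1)--(A2). We write $\hat m,\hat h$ for the quantities \eqref{eq:sys3} formed with $\hat\rho,\hat w,\hat\eps$, and abbreviate
\[
e=\rho-\hat\rho, \qquad y=w-\hat w, \qquad \Delta=\eps^2-\hat\eps^2, \qquad \delta=h_\partial-\hat h_\partial .
\]
Note that $m-\hat m=a(\rho y+\hat w e)$.

\subsection{Evolution of the relative energy}

Set $\varphi(\rho|\hat\rho)=\varphi(\rho)-\varphi(\hat\rho)-\varphi'(\hat\rho)e$ for $\varphi=P$ and $\varphi=P'$. The relative energy of \cite{EG} is
\[
\HH=\int a\Big( P(\rho|\hat\rho)+\frac{\eps^2}{2}\rho y^2+\eps^2\hat w e y \Big).
\]
Its integrand is the first order Taylor remainder of $a(P(\rho)+\eps^2\rho w^2/2)$. On the convex set of states admitted by (A2), the mixed term of the Hessian form of this function is at most half the sum of its diagonal terms in modulus. Hence $c_0N\le\HH\le CN$.

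Given a function $\psi$ that is affine in $x$ with coefficients in $W^{1,1}(0,T)$, we define
\[
\F=\HH-\int a\Big(\psi-\frac{\Delta}{2}\hat w^2\Big)e .
\]

\begin{lemma} \label{lem:id}
Let (A1)--(A2) hold. Then $\F$ is absolutely continuous, and
\begin{align}
\ddtau\F={}&-(h-\hat h-\psi)(m-\hat m)\big|_0^\ell-\int(m-\hat m)\big(\gamma|w|w-\hat\gamma|\hat w|\hat w+\dx\psi\big) \notag\\
&-\int a e\,\dtau\psi+\int a\,\dtau\hat\rho\,\Big(P'(\rho|\hat\rho)+\frac{\eps^2}{2}y^2\Big)+\int a\,\dtau\hat w\,(\eps^2e-\Delta\rho)\,y. \label{eq:id}
\end{align}
\end{lemma}

\begin{proof}
All functions involved are bounded and have integrable time derivatives. The chain rule gives
\begin{align*}
\ddtau\F={}&\int a\,\dtau e\,(h-\hat h-\psi)+\int\eps^2\dtau y\,(m-\hat m)-\int ae\,\dtau\psi\\
&+\int a\,\dtau\hat\rho\,\Big(P'(\rho|\hat\rho)+\frac{\eps^2}{2}y^2\Big)+\int a\,\dtau\hat w\,(\eps^2ey+\Delta\hat we).
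\end{align*}
By the equations, $a\dtau e=-\dx(m-\hat m)$ and
\[
\eps^2\dtau y=-\dx(h-\hat h-\psi)-\big(\gamma|w|w-\hat\gamma|\hat w|\hat w+\dx\psi\big)-\Delta\,\dtau\hat w .
\]
The terms containing $h-\hat h-\psi$ combine to the boundary term. The coefficient of $a\,\dtau\hat w$ becomes $\eps^2ey+\Delta\hat we-\Delta(\rho y+\hat we)=(\eps^2e-\Delta\rho)y$.
\end{proof}

\subsection{Stability estimate}

On $W^{1,1}(0,T)$ we use the norm $\|\delta\|_*=|\delta(0)|+\int_0^T|\delta'|\,d\tau$.

\begin{theorem} \label{thm:stab}
Let (A1)--(A2) hold, let $\dtau\hat w\in L^{3/2}(Q)$, and assume that
\[
L=\int_0^T\big(1+\|\dtau\hat\rho\|_{L^\infty}+\|\hat\eps\,\dtau\hat w\|_{L^\infty}\big)\,d\tau<\infty .
\]
If $\delta=h_\partial-\hat h_\partial$ lies in $W^{1,1}(0,T)$, then
\begin{align*}
\Err(T)\le C\exp(CL)\Big(N(0)&+T\|\gamma-\hat\gamma\|_{L^2}^2+\big(1+\|\dtau\hat w\|_{L^{3/2}(Q)}^{3/2}\big)\,|\eps^2-\hat\eps^2|^{3/2}\\
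&+\|\delta\|_*^2+\|\delta\|_{L^{3/2}(0,T)}^{3/2}\Big).
\end{align*}
If $|w|\le\bar w$, the estimate also holds for arbitrary $\delta$, with the last two terms replaced by $\|\delta\|_{L^1(0,T)}$.
\end{theorem}

\begin{proof}
Let $\psi$ be the affine function of $x$ with boundary values $\delta$. Then the boundary term in \eqref{eq:id} vanishes, and
\begin{align} \label{eq:equiv}
c_0N-C(\|\delta\|_*^2+\Delta^2)\le\F\le C(N+\|\delta\|_*^2+\Delta^2).
\end{align}
Set $s=|w|+|\hat w|$ and $\D=\int sy^2$. We have $|y|\le s\le|y|+2|\hat w|$, so that $\D\ge\|y\|_{L^3}^3$, and
\[
(|w|w-|\hat w|\hat w)\,y\ge\tfrac12 sy^2, \qquad \big||w|w-|\hat w|\hat w\big|\le s|y|\le y^2+2|\hat w||y| .
\]
The first integral in \eqref{eq:id}, including its sign, is therefore at most
\[
-c_0\D+C\int\big(y^2+|\hat w||y|\big)|e|+C\int\big(|\gamma-\hat\gamma|\hat w^2+|\delta|\big)\big(|y|+|e|\big).
\]
We apply Young's inequality and use $|y|^3+|\hat w|y^2\le2sy^2$, $|\hat w|\le\bar w$ and $|e|^3\le Ce^2$. This bounds the last expression by
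\[
-\frac{c_0}{2}\D+C\big(N+\|\gamma-\hat\gamma\|_{L^2}^2+|\delta|^{3/2}\big).
\]
The second integral in \eqref{eq:id} is at most $C|\delta'|N^{1/2}\le C|\delta'|\,(\|\delta\|_*+N/\|\delta\|_*)$ in modulus; it is absent if $\delta=0$. The third is at most $C\|\dtau\hat\rho\|_{L^\infty}N$. For the last one, the identity $\eps^2e-\Delta\rho=\hat\eps^2e-\Delta\hat\rho$ shows that $|\eps^2e-\Delta\rho|\le\eps\hat\eps|e|+\bar\rho|\Delta|$. This integral is thus bounded by
\begin{align} \label{eq:young}
C\|\hat\eps\,\dtau\hat w\|_{L^\infty}N+\frac{c_0}{4}\D+C\int|\Delta\,\dtau\hat w|^{3/2}.
\end{align}
We integrate in time, use \eqref{eq:equiv} and $\Delta^2\le C|\Delta|^{3/2}$, and apply Gronwall's lemma. Since the coefficient of $N$ has integral at most $C(L+1)$, the first assertion follows. For the second we take $\psi=0$ and bound the boundary term by $C|\delta|$.
\end{proof}

\begin{remark} \label{rem:shock}
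The solution $(\rho,w)$ may contain shocks. Let $\eps>0$, let $a,z$ be smooth and $(\hat\rho,\hat w)$ be continuous, and assume that $\eps^2\bar\rho^2\bar w^2\le r^3P''(r)$ on $[\underline\rho,\bar\rho]$. Let $(\rho,w)$ be a piecewise $C^1$ solution with the bounds of (A2) and with finitely many shocks, which conserve mass and momentum and do not produce energy. Denote the pressure by $\pi=\rho P'-P$ and jumps by brackets. At a shock with speed $\sigma$, the flux $j=a\rho(w-\sigma)$ is continuous and $\eps^2j[w]+a[\pi]=0$. Hence
\[
\eps^2j^2=-a^2[\pi]/[1/\rho]=a^2r^3P''(r)
\]
for an intermediate density $r$, so that $|j|\ge|\hat m|$. The defect of \eqref{eq:sys2} at the shock is $\nu=[h]-\eps^2\sigma[w]$, and the energy production is $[mh]-\sigma a[\rho h-\pi]=j\nu\le0$. The shock therefore adds $(j-\hat m)\nu\le0$ to the right hand side of \eqref{eq:id}, and Theorem~\ref{thm:stab} remains valid.
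\end{remark}

\section{Regularity analysis and parabolic limit} \label{sec:3}

We now verify the hypotheses on the reference solution for the problem with $\eps=0$. In addition to (A1), we impose the following conditions on its data.
\begin{itemize}
\item[(A3)] The functions $a,\gamma,z$ are smooth on $[0,\ell]$, $w_0\in W^{2,1}(0,\ell)$ and $h_\partial\in W^{2,1}(0,T)^2$. The initial enthalpy $h_0=P'(\rho_0)+gz$ satisfies
\[
\dx h_0+\gamma|w_0|w_0=0 \qquad\text{and}\qquad h_0|_{\{0,\ell\}}=h_\partial(0).
\]
The values of $h_0$ and $h_\partial$ lie in the interior of a compact interval $I$ such that $I-gz(x)\subset P'((0,\infty))$ for all $x\in[0,\ell]$.
\end{itemize}
The last condition excludes vacuum. For a horizontal pipe, it only says that the data correspond to positive densities. Up to and including Theorem~\ref{thm:reg}, constants depend only on $T$, $\ell$, $P$, $a$, $\gamma$, $gz$, $I$ and a bound for $\|w_0\|_{W^{2,1}}+\|h_\partial\|_{W^{2,1}}$.

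\subsection{Regularized problem}

For $0<\kappa\le1$, let $f(w)=w\sqrt{w^2+\kappa^2}$ and consider
\begin{align} \label{eq:reg}
a\dtau\rho+\dx m=0, \qquad \dx h+\gamma f(w)=0, \qquad m=a\rho w, \qquad h=P'(\rho)+gz .
\end{align}
This is a quasilinear parabolic equation for $h$ with smooth coefficients. It is uniformly parabolic as long as $h\in I$ and $\dx h$ is bounded.

We choose smooth $w_0^\kappa\to w_0$ in $W^{2,1}$ and set $h_0^\kappa(x)=h_0(0)-\int_0^x\gamma f(w_0^\kappa)$. Then $h_0^\kappa$ is bounded in $W^{2,\infty}$ and converges uniformly to $h_0$, and the initial flux is bounded in $W^{2,1}$. Next we approximate $h_\partial$ in $W^{2,1}$ by smooth functions that match $h_0^\kappa$ at $\tau=0$. To these we add $\chi_0(\tau/\lambda)\sum_{j=1}^3\beta_j\tau^j$, where $\chi_0$ is a cut-off function equal to one near zero, and the $\beta_j$ are determined by the compatibility conditions up to order three. The coefficient $\beta_1$ is bounded independently of $\kappa$, and the $W^{2,1}$ norm of the correction is at most $C\sum_j|\beta_j|\lambda^{j-1}$. If $\lambda=\lambda(\kappa)$ is small enough, the resulting boundary values $h_\partial^\kappa$ are thus bounded in $W^{2,1}$ and converge uniformly to $h_\partial$. For small $\kappa$, all these data take values in $I$.

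By the classical theory of quasilinear parabolic equations \cite[Ch.~IV--VI]{LSU}, the Dirichlet problem for \eqref{eq:reg} has a local solution $h$ of class $C^{6+\alpha,3+\alpha/2}$ up to the parabolic boundary, which can be continued as long as $h\in I$ and $\dx h$ stays bounded. The maximum principle gives $h\in I$, so $\rho$ and $P''(\rho)$ lie between positive constants. The bound for $\dx h$ is part of Lemma~\ref{lem:first} below, and hence the solution exists on $[0,T]$. All constants below are independent of $\kappa$.

We introduce
\[
p=-\dtau h, \qquad u=a\rho\,\dtau w, \qquad c=\frac{a}{P''(\rho)}, \qquad \omega=\frac{\gamma f'(w)}{a\rho}, \qquad \xi=\frac{m}{\rho P''(\rho)} .
\]
From \eqref{eq:reg} and its time derivative we obtain
\begin{align} \label{eq:rel}
\dx m=cp, \qquad \dx p=\omega u, \qquad \dtau m=u-\xi p .
\end{align}
Equating the mixed derivatives of $m$ gives
\begin{align} \label{eq:p}
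c\,\dtau p=\dx\big(\omega^{-1}\dx p\big)-\xi\,\dx p-bp, \qquad b=\dtau c+\dx\xi .
\end{align}
By the choice of the data, there is a constant $p_*$ with $|p|\le p_*$ on the parabolic boundary, and
\begin{align} \label{eq:data}
\int|\dx p(0,\cdot)|+\int_0^T\big(|\dtau p(\tau,0)|+|\dtau p(\tau,\ell)|\big)\,d\tau\le C .
\end{align}

\subsection{First order bounds}

\begin{lemma} \label{lem:first}
The functions $p$, $w$, $\dx h$ and $\dx w$ are bounded by $C$.
\end{lemma}

\begin{proof}
Let $\psi$ be the affine function of $x$ with boundary values $h_\partial^\kappa$. Then
\[
\ddtau\int a\big(P(\rho)+(gz-\psi)\rho\big)=-\int m\big(\gamma f(w)+\dx\psi\big)-\int a\rho\,\dtau\psi\le C-c_0\int|w|^3 ,
\]
so $w$ is bounded in $L^3$ in space and time. Since $|\dtau c|\le C|p|$ and $|\dx\rho|\le C(1+w^2)$, we have $|b|\le C(1+|p|+|w|^3)$.

Let $S\in C^{1,1}$ be convex and vanish on $[-p_*,p_*]$. Testing \eqref{eq:p} with $S'(p)$ yields
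\begin{align} \label{eq:S}
\ddtau\int cS(p)+\int\omega^{-1}S''(p)|\dx p|^2=\int b\,\big(S(p)-pS'(p)\big).
\end{align}
We first take $S$ with $S(p)=|p|-p_*-1$ for large $|p|$. Then $S-pS'$ is bounded, and Gronwall's lemma gives $\|p(\tau)\|_{L^1}\le C$. By \eqref{eq:rel}, the oscillation of $m(\tau,\cdot)$ is bounded. At some point of the pipe we have $|\dx h|\le|I|/\ell$, and hence $|m|\le C$. It follows that $m$, $w$, $\dx h$, $\omega$ and $\xi$ are bounded, and that $|b|\le C(1+|p|)$.

Next we take $S=q^2$ with $q=(|p|-p_*)_+$. Since $q$ vanishes at the boundary and is bounded in $L^1$,
\[
\|q\|_{L^\infty}^3\le\tfrac94\|q\|_{L^1}\|\dx q\|_{L^2}^2\le C\|\dx q\|_{L^2}^2 \qquad\text{and}\qquad \int q^3\le C\|q\|_{L^\infty}^2 .
\]
Thus \eqref{eq:S} gives $\ddtau\int cq^2+c_0\|q\|_{L^\infty}^3\le C(1+\|q\|_{L^\infty}^2)$. The time integrals of $\|q\|_{L^\infty}^3$ and of $\|b\|_{L^\infty}$ are therefore bounded. The maximum principle for \eqref{eq:p} now shows that $|p|\le p_*\exp\big(\int_0^\tau\|b/c\|_{L^\infty}\,d\tau'\big)\le C$. The bound for $\dx w$ follows from those for $\dx m=cp$ and $\dx\rho$.
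\end{proof}

\subsection{Bounds for the acceleration}

We set
\[
\mu=\sqrt{m^2+\kappa^2}, \qquad R=\sqrt{\mu^2+p^2}, \qquad k=\sqrt{1+u^2},
\]
and consider the three finite quantities
\[
X=\iint_Qk^{3/2}, \qquad Y=\iint_Qk^{-3/2}|\dx u|^2, \qquad Z=\iint_Q\frac{\mu}{R}\,k^2 .
\]
Our aim is to bound $X$. From $1\le f'(w)/\sqrt{w^2+\kappa^2}\le2$, $|f''|\le3$ and Lemma~\ref{lem:first}, we get
\begin{align} \label{eq:coef}
c_0\mu\le\omega\le C\mu, \qquad |\dtau\omega|\le Ck, \qquad |\dtau m-u|\le C, \qquad R\le C .
\end{align}
Moreover, $|\dx k|\le|\dx u|\le k^{3/2}+k^{-3/2}|\dx u|^2$ and $k\le k^{3/2}$, so that
\begin{align} \label{eq:trace}
\int_0^T\big(\|k\|_{L^\infty}+\|\dx u\|_{L^1}\big)\,d\tau\le C(X+Y).
\end{align}

\begin{lemma} \label{lem:Y}
We have $Y\le C(1+X)$.
\end{lemma}

\begin{proof}
Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(u)=k^{-3/2}$. Then
\[
|\Phi'|\le C, \qquad 0\le\Phi(u)\le C|u|, \qquad u\Phi'(u)-\Phi(u)=2(k^{1/2}-1).
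\]
By \eqref{eq:rel}, $\dtau(\omega u)=\dx\dtau p$. Testing with $\Phi'(u)$ gives
\[
\ddtau\int\omega\Phi(u)+\int k^{-3/2}\,\dx u\,\dtau p=\Phi'(u)\,\dtau p\big|_0^\ell-2\int\dtau\omega\,(k^{1/2}-1).
\]
By \eqref{eq:p} and Lemma~\ref{lem:first}, $|c\,\dtau p-\dx u|\le Ck$. The second integrand on the left is therefore at least $c_0k^{-3/2}|\dx u|^2-Ck^{1/2}$. The last integrand on the right is bounded by $Ck^{3/2}$, due to \eqref{eq:coef}. We integrate in time. The boundary term and the initial value $\int\omega\Phi(u)\le C\int|\dx p|$ are controlled by \eqref{eq:data}.
\end{proof}

The next lemma is the scale invariant form of the energy estimate. The factor $1/R$ in $Z$ matters where $m$ and $\dx m$ are both small.

\begin{lemma} \label{lem:Z}
For every $0<\eta\le1$, we have $Z\le C\big(\eta^{-1}+\eta(X+Y)\big)$, with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
The function $F(m,p)=p\arsinh(p/\mu)-R$ satisfies
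\[
F_p=\arsinh(p/\mu), \qquad F_{pp}=\frac1R, \qquad F-pF_p=-R, \qquad F_m-pF_{pm}=-\frac mR .
\]
Using \eqref{eq:rel}, the identity $\dtau(cp)=\dx\dtau m$, and then \eqref{eq:coef}, we find
\begin{align} \label{eq:F}
\dtau(cF)-\dx(F_p\,\dtau m)=-R\,\dtau c-\frac{cm+\omega u}{R}\,\dtau m\le C-c_0\frac{\mu}{R}k^2 .
\end{align}
We integrate over $Q$. At $\tau=T$ we use $F\ge-R\ge-C$. It remains to estimate the initial and the lateral terms.

Since $\arsinh s\le2\sqrt s$ for $s\ge0$, we have $F\le2|p|^{3/2}\mu^{-1/2}\le2+2p^2\mu^{-2/3}$. The function $\Gamma(m)=\int_0^m(s^2+\kappa^2)^{-1/3}\,ds$ is bounded by $3|m|^{1/3}$ in modulus. At $\tau=0$, we thus obtain from \eqref{eq:data}
\[
\int cp^2\mu^{-2/3}=\int p\,\dx\Gamma(m)=p\,\Gamma(m)\big|_0^\ell-\int\Gamma(m)\,\dx p\le C ,
\]
and hence $\int cF\le C$.

For the lateral terms, let $\chi$ be smooth with $0\le\chi\le1$, $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Define
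\[
\Lambda(r)=\int_0^r\frac{\chi(s/\eta)}{\sqrt{1+s^2}}\,ds, \qquad G(m,p)=\int_0^m\Lambda\Big(\frac{p}{\sqrt{s^2+\kappa^2}}\Big)\,ds .
\]
Then $|F_p-G_m|\le2\eta$ and $|G|\le4|mp|^{1/2}\le C$. The integrand of $G_p$ vanishes for $|s|\ge|p|/\eta$ and is otherwise at most $1/|p|$. Hence $|G_p|\le1/\eta$, and at both ends of the pipe
\[
\Big|F_p\,\dtau m-\ddtau G(m,p)\Big|\le2\eta|\dtau m|+\eta^{-1}|\dtau p| .
\]
By \eqref{eq:data}, \eqref{eq:coef} and \eqref{eq:trace}, the lateral terms are at most $C(\eta^{-1}+\eta(X+Y))$.
\end{proof}

The third inequality handles the neighbourhood of the zeros of $m$, where the weight in $Z$ degenerates.

\begin{lemma} \label{lem:X}
For every $K\ge1$, we have $X\le C\big(KZ+K^{-1}(X+Y)\big)$, with $C$ independent of $K$.
\end{lemma}

\begin{proof}
Regarding $m$, $p$ and $k$ as independent variables, we set
\[
D=p^2+K^2k\mu^2, \qquad \theta=\frac{K^2k\mu^2}{D}\in(0,1], \qquad \Psi(m,p,k)=\frac{k^{3/2}mp}{D} .
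\]
Since $D\ge2Kk^{1/2}|mp|$, we have $|\Psi|\le k/(2K)$. The partial derivatives satisfy
\begin{align*}
p\,\Psi_m&=k^{3/2}(1-\theta)\Big(1-\frac{2K^2km^2}{D}\Big)\ge k^{3/2}(1-3\theta),\\
|\Psi_p|&=\frac{k^{3/2}|m|}{D}\,|2\theta-1|\le\frac{k^{3/2}\mu}{D},\\
|\Psi_k|&=\Big(\frac32-\theta\Big)\frac{|\Psi|}{k}\le\frac1K .
\end{align*}
Along the solution, $\dx m=cp$ and $|\dx p|\le C\mu k$. Therefore $|\Psi_p\,\dx p|\le C\theta k^{3/2}$, and
\[
\dx\Psi\ge c_0k^{3/2}-C\theta k^{3/2}-K^{-1}|\dx u| .
\]
Because $D\ge R^2$, we have $\theta\le\sqrt\theta\le Kk^{1/2}\mu/R$. Integration over the pipe gives
\[
c_0\int k^{3/2}\le CK\int\frac{\mu}{R}k^2+K^{-1}\big(\|k\|_{L^\infty}+\|\dx u\|_{L^1}\big).
\]
We integrate in time and use \eqref{eq:trace}.
\end{proof}

\subsection{The parabolic limit}

The three lemmas together give the required regularity.

\begin{theorem} \label{thm:reg}
Let (A1) and (A3) hold. Then \eqref{eq:sys1}--\eqref{eq:sys3} with $\eps=0$ has a unique strong solution $(\hat\rho,\hat w)$ with initial density $\rho_0$ and boundary values $h_\partial$. It is continuous on $\overline Q$ and satisfies $\hat w(0)=w_0$, $\hat h\in I$ and
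\[
\|\hat\rho\|_{W^{1,\infty}(Q)}+\|\hat w\|_{L^\infty(0,T;W^{1,\infty})}+\|\dtau\hat w\|_{L^{3/2}(Q)}\le C .
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:Y}--\ref{lem:X} with $\eta=K^{-2}$ yield
\[
X\le CK^3+CK^{-1}(1+X).
\]
Choosing $K$ large, we obtain $X\le C$. Together with Lemma~\ref{lem:first}, this proves the stated bounds for the solutions of \eqref{eq:reg}. Averaging over an interval of length $r\le\ell$ shows that
\[
|w(\tau,x)-w(\tau',x)|\le Cr+Cr^{-2/3}|\tau-\tau'|^{1/3},
\]
so these solutions are equicontinuous. Along a sequence $\kappa\to0$ they converge uniformly, and their derivatives converge weakly. The limit is a strong solution with the asserted properties. Uniqueness follows from Theorem~\ref{thm:stab} with $\eps=\hat\eps=0$.
\end{proof}

Inserting this solution into Theorem~\ref{thm:stab}, with $\hat\eps=0$, $\hat\gamma=\gamma$ and $\delta=0$, we arrive at our main result.

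\begin{theorem} \label{thm:limit}
Let (A1) and (A3) hold, and let $(\hat\rho,\hat w)$ be the solution from Theorem~\ref{thm:reg}. Let $(\rho,w)$ be a strong solution of \eqref{eq:sys1}--\eqref{eq:sys3} with $\eps>0$ and the same boundary values, such that the bounds in (A2) hold. Then
\begin{align*}
\sup_{0\le\tau\le T}\big(\|\rho-\hat\rho\|_{L^2}^2&+\eps^2\|w-\hat w\|_{L^2}^2\big)+\int_0^T\|w-\hat w\|_{L^3}^3\,d\tau\\
&\le C\big(\|\rho(0)-\rho_0\|_{L^2}^2+\eps^2\|w(0)-w_0\|_{L^2}^2+\eps^3\big).
\end{align*}
The constant depends only on the bounds in (A1)--(A2) and on the quantities listed after (A3).
\end{theorem}

\begin{remark} \label{rem:fine}
For $\rho(0)=\rho_0$ and bounded initial velocities, we recover the rate $O(\eps^2)$ of \cite{EG} without the Lipschitz assumption. The rate is $O(\eps^3)$ as soon as $\|w(0)-w_0\|_{L^2}^2=O(\eps)$. For small $\eps$, shocks are admissible by Remark~\ref{rem:shock}.

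Since $\D$ also controls $\int|\hat w|y^2$, the last integrand in \eqref{eq:young} can be replaced by
\[
\min\big\{|\Delta\,\dtau\hat w|^{3/2},\,|\Delta\,\dtau\hat w|^2/|\hat w|\big\},
\]
and by zero on $\{\hat w=0\}$, where $\dtau\hat w=0$ almost everywhere. For a fixed limit solution, dominated convergence then turns $\eps^3$ into $o(\eps^3)$. If $|\dtau\hat w|^2/|\hat w|$ is integrable, one obtains $\eps^4$, as for linear friction \cite{LT}.
\end{remark}

\section{Optimality of the rates} \label{sec:4}

In the following examples, $a=\gamma=1$ and $z=0$, and $(\hat\rho,\hat w)$ solves the parabolic problem.

\subsection{The uniform rate}

Our first example is a slow flow that oscillates on the acoustic time scale, so that inertia and friction have the same size.

\begin{theorem} \label{thm:sharp}
Let $P(\rho)=\rho^2/2$, $\ell=1$ and $T>0$. For all small $\eps>0$, there are a solution $(\rho,w)$ of \eqref{eq:sys1}--\eqref{eq:sys3} and a solution $(\hat\rho,\hat w)$ of the parabolic problem with the same boundary values, such that
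\[
N(0)\le C\eps^4 \qquad\text{and}\qquad \int_0^T\|w-\hat w\|_{L^3}^3\,d\tau\ge c_0\eps^3 .
\]
Both solutions are bounded in $C^1(\overline Q)$, and (A1)--(A3) hold, uniformly in $\eps$.
\end{theorem}

\begin{proof}
Set $\lambda=\eps^2$, $t=\tau/\eps$, $\rho=1+\lambda U(t,x)$ and $w=\eps W(t,x)$. For $W>0$, the system becomes
\begin{align} \label{eq:side}
\dt U+\dx\big((1+\lambda U)W\big)=0, \qquad \dt W+\dx H+W^2=0, \qquad H=U+\frac\lambda2W^2 .
\end{align}
We treat $x$ as the evolution variable and prescribe $U=0$ and $W=1+\beta\sin t$ at $x=0$. For small $|\lambda|$, this is a strictly hyperbolic, and hence symmetrizable, Cauchy problem for functions that are $2\pi$-periodic in $t$. For $\lambda=\beta=0$ it has the solution $(U,W)=(-x,1)$. Smooth solutions of such problems persist under small perturbations and depend continuously on them in Sobolev spaces of high order \cite{Kato}. For $(\lambda,\beta)$ near $(0,0)$, we thus obtain a periodic solution on $0\le x\le1$ with $W>0$, which is continuous in $(\lambda,\beta)$ with values in $C^3$.

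With $\hat\rho=1+\lambda\hat U$ and $\hat w=\eps\hat W>0$, the parabolic problem reads
\[
\dt\hat U+\dx\big((1+\lambda\hat U)\hat W\big)=0, \qquad \hat W=(-\dx\hat U)^{1/2}, \qquad \hat U=H\ \text{ at }x\in\{0,1\}.
\]
For $\lambda=\beta=0$ it is solved by $\hat U=-x$. The linearization there is the Dirichlet problem for $\dt-\frac12\dx^2$, which is an isomorphism in time periodic parabolic H\"older spaces. The implicit function theorem gives a periodic solution $\hat U\in C^{4+\alpha,2+\alpha/2}$, continuous in $(\lambda,\beta)$ near $(0,0)$.

Fix a small $\beta\ne0$, and suppose that $W=\hat W$ for $\lambda=0$. The two mass balances then give $\dt(\hat U-U)=0$, and the momentum balances give $\dt W=\dx(\hat U-U)$. Hence $\dt^2W=0$, which is false at $x=0$. By continuity, $\int_0^{2\pi}\|W-\hat W\|_{L^3}^3\,dt\ge c_0$ for all small $\lambda$, and so
\[
\int_0^T\|w-\hat w\|_{L^3}^3\,d\tau=\eps^4\int_0^{T/\eps}\|W-\hat W\|_{L^3}^3\,dt\ge c_0\eps^3 .
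\]
The other assertions follow from the scaling. In particular, $h_\partial(\tau)=1+\eps^2H(\tau/\eps,\cdot)|_{\{0,1\}}$ is bounded in $C^2[0,T]$, and $w_0=\eps\hat W(0,\cdot)$ is bounded in $C^2[0,1]$.
\end{proof}

\subsection{Fixed smooth data}

The formal rate also fails for data that do not depend on $\eps$. Let $P(\rho)=\rho^3/6$ and identify the pipe with $(-2,2)$. Choose $0\le w_0\in C_c^\infty(-1,1)$ with $w_0(x)=x^2$ near zero and $\|w_0\|_{L^2}\le1/2$. Set
\[
\rho_0(x)=\Big(1-2\int_0^xw_0(s)^2\,ds\Big)^{1/2},
\]
and let $h_\partial$ be constant in time and equal to the boundary values of $\rho_0^2/2$. Then (A3) holds.

\begin{theorem} \label{thm:fixed}
For these data, $\hat w$ is not Lipschitz continuous on $Q$ for any $T>0$. For small $\eps$, the system \eqref{eq:sys1}--\eqref{eq:sys3} with data $\rho_0,w_0,h_\partial$ has a $C^1$ solution for $0\le\tau\le\eps^{4/3}$, with $1/2\le\rho\le2$ and $|w|\le C$, and
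\begin{align} \label{eq:lower}
\sup_{0\le\tau\le\eps^{4/3}}\|\rho-\hat\rho\|_{L^2}^2+\int_0^{\eps^{4/3}}\|w-\hat w\|_{L^3}^3\,d\tau\ge c_0\eps^{11/3}.
\end{align}
\end{theorem}

\begin{proof}
Suppose that $\hat w$ is Lipschitz. With $p=-\dtau\hat h$, we have $\dx\hat m=p/\hat\rho$ and $|\dx p|=2|\hat w\,\dtau\hat w|\le C|\hat m|$ for almost every $\tau$. Gronwall's lemma in $x$ and the mean value theorem on $[1,2]$ give
\[
\max_{[-2,2]}|\hat m|\le C\min_{[-2,2]}\big(|\hat m|+|p|\big)\le C\max_{[1,2]}|\hat m| .
\]
Letting $\tau\to0$ yields $w_0=0$, a contradiction.

We next solve the hyperbolic problem on the real line, extending the data by constants. The Riemann invariants $r_\pm=\eps w\pm\rho$ and their derivatives $s_\pm=\dx r_\pm$ satisfy, along characteristics,
\[
(\eps\dtau+r_\pm\dx)r_\pm=-\frac{|w|}{2\eps}(r_++r_-), \qquad (\eps\dtau+r_\pm\dx)s_\pm=-s_\pm^2-\frac{|w|}{\eps}(s_++s_-).
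\]
In each pair, the friction term cannot increase the component of larger modulus; compare \cite{Har} for damped wave equations. Hence $|r_\pm|\le2$, and $S(\tau)=\max_\pm\sup_x|s_\pm|$ satisfies $\eps S'\le S^2$ in the sense of upper derivatives. The same arguments apply within any domain of determinacy. The local $C^1$ solution therefore exists for $\tau\le c_0\eps$, with $|\dx\rho|+\eps|\dx w|\le C$. For small $\eps$ and $\tau\le\eps^{4/3}$, it satisfies $1/2\le\rho\le2$ and remains constant near $x=\pm2$. Along particle paths we have $\eps^2\dot w+|w|w=-\rho\,\dx\rho$, so that $|w|\le C$.

Now let $\sigma=\eps^{1/3}$ and rescale both solutions by
\[
x=\sigma\zeta, \qquad \tau=\sigma^4t, \qquad \rho=1+\sigma^5U, \qquad w=\sigma^2W .
\]
Then $r_\pm=\pm1+\sigma^5(W\pm U)$ and $s_\pm=\sigma^4\partial_\zeta(W\pm U)$, and
\[
(\dt+r_\pm\partial_\zeta)(W\pm U)=-|W|W, \qquad \partial_\zeta\Big(\hat U+\frac{\sigma^5}{2}\hat U^2\Big)=-|\hat W|\hat W .
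\]
The initial values of $U$ and $W$ are bounded in $C^1[-3,3]$, and the domain of determinacy of this interval contains $B=[0,1]\times[-1,1]$. Applying the preceding maximum arguments there to $W\pm U$ and $s_\pm$, we see that $(U,W)$ is bounded in $C^1(B)$.

Suppose that the left hand side of \eqref{eq:lower} is $o(\sigma^{11})$ along a sequence $\eps\to0$. Then $U-\hat U\to0$ in $L^2(B)$ and $W-\hat W\to0$ in $L^3(B)$. Along a subsequence, both solutions have a common Lipschitz limit $(U_*,W_*)$, with $W_*(0,\zeta)=\zeta^2$ and
\[
\dt U_*+\partial_\zeta W_*=0, \qquad \dt W_*+\partial_\zeta U_*=-|W_*|W_*, \qquad \partial_\zeta U_*=-|W_*|W_* .
\]
Thus $W_*=\zeta^2$ for all $t$. This forces $\dt U_*=-2\zeta$ and $\partial_\zeta U_*=-\zeta^4$, which are incompatible.
\end{proof}

\begin{remark} \label{rem:exp}
Theorem~\ref{thm:sharp} shows that the exponent of $|\eps^2-\hat\eps^2|$ in Theorem~\ref{thm:stab} is optimal. The other exponents are already optimal for $\eps=\hat\eps=0$.

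For the friction coefficient, take $(\hat\rho,\hat w)$ from Theorem~\ref{thm:fixed}. The pair $(\hat\rho(\nu\tau),\nu\hat w(\nu\tau))$ solves the problem with $\gamma=\nu^{-2}$ and the same $\rho_0$ and $h_\partial$. A bound $o(|\gamma-1|^2)$ as $\nu\to1$ would imply $\dtau\hat\rho=0$, which is impossible since $\rho_0w_0$ is not constant.

For the boundary values, let $P(\rho)=\rho^2/2$ and $\ell=1$. Compare the state of rest $\hat\rho=1$ with the stationary flow $\rho=(1-3m^2x)^{1/3}$, where $m>0$ is a small constant. Then $|\delta|$ is of order $m^2$ and $N(0)=O(|\delta|^2)$, whereas $\|w\|_{L^3}^3\ge c_0|\delta|^{3/2}$.
\end{remark}

\section{Extension to gas networks} \label{sec:5}

Consider a finite directed graph with edges $\E$, junctions $\V_0$ and boundary vertices $\V_\partial$. Let $\E(v)$ be the set of edges at the vertex $v$, and set $n^i(v)=1$ or $-1$ according to whether the edge $i$ ends or starts there. We impose \eqref{eq:sys1}--\eqref{eq:sys3} on every edge and use the coupling conditions of \cite{EG,Rei},
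\begin{align} \label{eq:net}
\sum_{i\in\E(v)}n^i(v)\,m^i(v)=0, \qquad h^i(v)=h^v\ \text{ for all }i\in\E(v), \qquad v\in\V_0 .
\end{align}
Norms are now taken over all edges, and $h_\partial$ collects the values of $h$ on $\V_\partial$.

\begin{theorem} \label{thm:net}
Theorem~\ref{thm:stab} holds for solutions on a network that satisfy \eqref{eq:net}, with constants that also depend on the network. In particular, for $\hat\eps=0$, $\hat\gamma=\gamma$ and $\hat h_\partial=h_\partial$, we have
\[
\Err(T)\le C\big(N(0)+\eps^3\big)
\]
under (A1)--(A2) and either of the following conditions, with $C$ depending on the corresponding norms:
\begin{itemize}
\item[(i)] $\dtau\hat\rho\in L^1(0,T;L^\infty)$ and $\dtau\hat w\in L^{3/2}$ on every edge;
\item[(ii)] (A3) holds on every edge, with the vertex values of $\hat h$ as boundary values.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\psi$ be affine on every edge, equal to $\delta$ on $\V_\partial$ and zero on $\V_0$; for the last assertion of Theorem~\ref{thm:stab}, take $\psi=0$. We sum \eqref{eq:id} over the edges. At a junction, $h-\hat h-\psi$ has a single value and the fluxes $m-\hat m$ balance, so the junction terms cancel. All other terms are estimated as before. This proves the first assertion and case (i). In case (ii), $(\hat\rho,\hat w)$ coincides on every edge with the solution of Theorem~\ref{thm:reg}, so (i) holds.
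\end{proof}

Condition (i) is weaker than the Lipschitz assumption made for networks in \cite{EG}. Apart from conditions on the data and on the range of $\hat h$, condition (ii) asks that the finitely many junction values $\hat h^v$ lie in $W^{2,1}(0,T)$. We have not derived either condition from the data alone.

\section{Summary}

A linear correction of the relative energy gives stability estimates for gas transport with optimal exponents, in a pipe and on networks. For a single pipe, the regularity of the parabolic solution that these estimates require follows from the data. The high friction limit then holds with the rate $O(\eps^3)$ for well-prepared initial values, and this is the best uniform rate for initial velocities and boundary values bounded in $W^{2,1}$. Two questions remain open. The first is whether the $L^{3/2}$ bound for the acceleration holds on networks without a hypothesis at the junctions. The second is the best exponent valid for all fixed smooth data, which lies between $3$ and $11/3$ by Theorems~\ref{thm:limit} and \ref{thm:fixed}.

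\begin{thebibliography}{99}
\footnotesize

\bibitem{BSY} A.~Bamberger, M.~Sorine and J.~P. Yvon. Analyse et contr\^ole d'un r\'eseau de transport de gaz. In \emph{Computing Methods in Applied Sciences and Engineering II}, Lecture Notes in Phys. 91. Springer, 1979.

\bibitem{BGH} J.~Brouwer, I.~Gasser and M.~Herty. Gas pipeline models revisited: model hierarchies, nonisothermal models, and simulations of networks. \emph{Multiscale Model. Simul.}, 9:601--623, 2011.

\bibitem{Daf} C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{DiP} R.~J. DiPerna. Uniqueness of solutions to hyperbolic conservation laws. \emph{Indiana Univ. Math. J.}, 28:137--188, 1979.

\bibitem{EG} H.~Egger and J.~Giesselmann. Stability and asymptotic analysis for instationary gas transport via relative energy estimates. \emph{Numer. Math.}, 153:701--728, 2023. arXiv:2012.14135.

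\bibitem{EGKP} H.~Egger, J.~Giesselmann, T.~Kunkel and N.~Philippi. An asymptotic-preserving discretization scheme for gas transport in pipe networks. \emph{IMA J. Numer. Anal.}, 43:2137--2168, 2023.

\bibitem{FS} J.~Frehse and S.~Schwarzacher. On regularity of the time derivative for degenerate parabolic systems. arXiv:1501.04876, 2015.

\bibitem{Har} A.~Haraux. $L^p$ estimates of solutions to some non-linear wave equations in one space dimension. \emph{Int. J. Math. Model. Numer. Optim.}, 1:146--152, 2009.

\bibitem{Kato} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.}, 58:181--205, 1975.

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LT} C.~Lattanzio and A.~E. Tzavaras. Relative entropy in diffusive relaxation. \emph{SIAM J. Math. Anal.}, 45:1563--1584, 2013.

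\bibitem{Lin} P.~Lindqvist. The time derivative in a singular parabolic equation. arXiv:1612.02301, 2016.

\bibitem{Phi} N.~Philippi. \emph{Asymptotic Analysis and Numerical Approximation of some Partial Differential Equations on Networks}. PhD thesis, TU Darmstadt, 2023.

\bibitem{Rav} P.~A. Raviart. Sur la r\'esolution de certaines \'equations paraboliques non lin\'eaires. \emph{J. Funct. Anal.}, 5:299--328, 1970.

\bibitem{Rei} G.~A. Reigstad. Numerical network models and entropy principles for isothermal junction flow. \emph{Netw. Heterog. Media}, 9:65--95, 2014.

\bibitem{SK} L.~Sch\"obel-Kr\"ohn. \emph{Analysis and Numerical Approximation of Nonlinear Evolution Equations on Network Structures}. PhD thesis, TU Darmstadt, 2020.

\bibitem{Zel} T.~I. Zelenyak. Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable. \emph{Differential Equations}, 4:17--22, 1968.

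\end{thebibliography}

\end{document}
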